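\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Op}{\Omega^0_\perp}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\bK}{\widetilde{K}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\hhp}{{{\mathfrak h}^\perp}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{Grad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
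\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The SU(3) Connected Sum Formula]{A Short Proof of the Connected Sum Formula for the SU(3) Casson Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Boden--Herald connected sum formula by means of one explicit perturbation, which separates the reducible connections from the irreducible ones.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{bh}, Boden and Herald defined the $SU(3)$ Casson invariant as a signed count of irreducible flat connections, corrected by a sum over the reducible ones. In \cite{bh2} they established the following formula, of which we give a short proof.

\begin{thm} \label{connect}
For any two integral homology 3-spheres $X_1$ and $X_2$,
$$\la_{SU(3)}(X_1 \# X_2) = \la_{SU(3)}(X_1) + \la_{SU(3)}(X_2)
+ 4 \, \la_{SU(2)}(X_1) \, \la_{SU(2)}(X_2).$$
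Here Casson's invariant $\la_{SU(2)}$ has the normalization of \cite{walker}.
\end{thm}

Since Casson's invariant is additive, this can be restated as follows.

\begin{cor}
The invariant $\la_{SU(3)} - 2\la_{SU(2)}^2$ takes connected sums to sums.
\end{cor}

The difficulty lies in the connections obtained by gluing two reducibles. The gluing parameter $\si$ then ranges over the singular space $U(1) \backslash SU(3)/U(1)$, in which reducible and irreducible connections meet. The proof in \cite{bh2} develops a general formula for the contribution of such a component, using equivariant transversality and a wall-crossing argument, and then computes the Euler characteristic of the singular space. The later connected sum formulas in \cite{bhk} and \cite{clm} invoke or follow that proof.

We avoid these steps by perturbing with
\begin{equation} \label{f}
f = \sum_{\al \in S_1} \sum_{\be \in S_2} \operatorname{Re} \tr \hol_{\al\be},
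\end{equation}
where $S_i$ is a finite generating set of $\pi_1 X_i$ closed under inversion. Because $g+g^{-1}$ is a scalar for $g \in SU(2)$, on each singular component $f$ is an affine function of $|\si_{33}|^2$. Its critical set there consists of an $SO(3)$ of reducibles and a disjoint $\CP^1 \times \CP^1$ of irreducibles. Their Euler characteristics are $0$ and $4$, and this accounts for the last term in Theorem \ref{connect}.

The gluing construction and the division into cases are those of \cite{bh2}. An abstract function minimized along the reducibles already appears in the proof of Proposition 11 there. What is gained here is that an admissible perturbation does this job, so no comparison between different Morse functions is needed. A different perturbation separating the strata was used for Brieskorn spheres in \cite{bhk2}. We also need additivity of spectral flow (cf.\ \cite{li} for $SU(2)$), which we prove by the rotation trick familiar from excision \cite[\S 7.1]{dk}, and a standard Lyapunov--Schmidt reduction (cf.\ \cite[Lemmas 7 and 10]{bh2} and \cite{bz}). No result of \cite{bh2} is assumed.

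We first recall the definition of the invariant. Let $X$ be an oriented Riemannian homology 3-sphere and put $\Om^p = \Om^p(X;su(3))$. Connections form the space $\cA = \Om^1$, in which the trivial connection is $\theta = 0$. We complete $\cA$ in $L^2_1$ and the gauge group $\GG$ in $L^2_2$, but orthogonality of forms always refers to $L^2$. The constant gauge transformations form the subgroup $G = SU(3)$. A connection $A$ is {\it irreducible} if its stabilizer $\Ga_A$ is $\ZZ_3$ and {\it reducible} if $\Ga_A \cong U(1)$. In a suitable gauge, a reducible connection takes values in $\hh = s(u(2) \times u(1))$ and has stabilizer
$$\Ga = \{ \diag(u,u,u^{-2}) \mid u \in U(1) \} \subset G.$$
This group fixes $\hh$ and acts on $\hhp \cong \CC^2$ by the scalars $u^3$.

Given finitely many solid tori in $X$ with cores $\ell_j$, an {\it admissible perturbation} is a function $h = \sum_j \tau_j(\tr \hol_{\ell_j})$ with $\tau_j \in C^3(\CC,\RR)$, each term being averaged over the parallel copies of $\ell_j$. The gradient and Hessian of $-4\pi^2(\CS + h)$, where $\CS$ is the Chern--Simons functional, are
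$$\zeta_h(A) = *F_A - 4\pi^2 \grad_A h, \qquad L_{A,h} = *d_A - 4\pi^2 \hess_A h.$$
The zeros of $\zeta_h$ are the {\it $h$-perturbed flat} connections. They are flat outside the solid tori and satisfy $L_{A,h} d_A = 0$. Their gauge orbits form $\MM_h$, with irreducible part $\MM^*_h$ and reducible part $\MM^r_h$. A zero $A$ is {\it regular} if $\ker L_{A,h} = d_A \Om^0$, and $h$ is regular if all zeros of $\zeta_h$ are.

On $\Om^0 \oplus \Om^1$ there is the self-adjoint elliptic operator
$$K_{A,h}(\xi,a) = (d_A^* a, \, d_A \xi + L_{A,h} a).$$
Let $\SF(A)$ be the spectral flow of $K_{tA,th}$, $0 \le t \le 1$, with zero eigenvalues at the endpoints counted as positive. If $A$ is $\hh$-valued, let $\SF_\hhp(A)$ be the spectral flow on $\hhp$-valued forms. We take the following facts from \cite[\S\S 2, 3, 5]{bh}. Equation (\ref{su2}) is Taubes' theorem \cite{taubes}; see also \cite[\S 3]{bhk}.

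\begin{prop} \label{facts}
There is a finite collection of thin solid tori in $X$ such that the following hold for it and for any larger finite collection.
\begin{enumerate}
\item[(i)] If $h_n \to h$, then any sequence $[A_n] \in \MM_{h_n}$ subconverges to a point of $\MM_h$. For small $h$ we have $\MM_h = \MM_h^* \cup \MM_h^r \cup \{[\theta]\}$, and $[\theta]$ is regular and uniformly isolated.
\item[(ii)] The regular perturbations are open and dense among the small ones, and their moduli spaces are finite.
\item[(iii)] For every small regular $h$,
\begin{align}
\la_{SU(3)}(X) &= \sum_{[A] \in \MM^*_h} (-1)^{\SF(A)} \label{su3} \\
&\quad + \kappa \sum_{[A] \in \MM^r_h} (-1)^{\SF(A)}
\bigl( \SF_\hhp(A) - 4\CS(\widehat{A}) + 2 \bigr), \notag \\
\pm \la_{SU(2)}(X) &= \sum_{[A] \in \MM^r_h} (-1)^{\SF(A)}, \label{su2}
\end{align}
where $\widehat{A}$ is a flat connection close to $A$.
\end{enumerate}
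\end{prop}

The constant $\kappa = \pm\frac12$ and the sign in (\ref{su2}) are independent of $X$. Both depend on the conventions for spectral flow (compare \cite{bh} with \cite{bhk}), and neither affects the proof.

\section{Gluing and Spectral Flow}

Let $N = S^2 \times [0,1]$, and write $X = X_1 \# X_2$ and its summands as
$$X = Y_1 \cup N \cup Y_2, \qquad X_1 = Y_1 \cup N \cup D_1, \qquad X_2 = D_2 \cup N \cup Y_2.$$
Here the $D_i$ are balls, the metrics agree on common pieces, and the solid tori for $X_i$ lie inside $Y_i$. On $X$ we use a collection as in Proposition \ref{facts} which includes these tori and one for each loop $\al\be$ in (\ref{f}). Let $h_i$ be a small, smooth, regular perturbation on $X_i$ and put $h_0 = h_1 + h_2$.

Represent each point of $\MM_{h_i}(X_i)$ by a connection $A_i$ that vanishes on the ball $N \cup D_i$, is $\hh$-valued if reducible, and is zero if trivial. We call such a representative {\it normalized}. Its stabilizer is $\ZZ_3$, $\Ga$ or $G$, and so consists of constants. Let $A_1 \# A_2$ be the connection equal to $A_i$ on $Y_i$ and to zero on $N$. Each pair of representatives gives a compact $G$-invariant submanifold of $\cA$,
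$$M = M(A_1,A_2) = \{ (g_1 \cdot A_1) \# (g_2 \cdot A_2) \mid g_1, g_2 \in G \}
\cong G/\Ga_{A_1} \times G/\Ga_{A_2}.$$

Fix a bump function $\psi \ge 0$ supported in $S^2 \times (0,\frac12)$. On any of our manifolds, let $\Op = \{ \xi \in \Om^0 \mid \int \psi \xi = 0 \}$. This is a complement to the constants.

\begin{lem} \label{glue}
{\rm (i)} Every $h_0$-perturbed flat connection is gauge equivalent to a point of exactly one $M$. A gauge transformation taking a point of $M$ into $M$ is constant.

{\rm (ii)} For $A \in M$ we have $\ker L_{A,h_0} = T_A M \oplus d_A \Op$.
\end{lem}

\begin{proof}
(i) Such a connection is flat on $N$. As $\pi_1 N$ and $\pi_2 G$ vanish, we may assume that it is zero there. It is then $(g_1 \cdot A_1) \# (g_2 \cdot A_2)$, where $g_i$ is a gauge transformation of $X_i$ with a constant value $c_i$ on $N \cup D_i$. The transformations $c_i g_i^{-1}$ fit together and carry it into $M$. A gauge transformation between two glued connections is constant on $N$, so it induces gauge equivalences on $X_1$ and $X_2$. The remaining claims follow, since $\Ga_{A_i} \subset G$.

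(ii) Write $L = L_{A,h_0}$. A form $a \in \ker L$ is closed on $N$, so it has a unique primitive $\xi$ there with $\int \psi\xi = 0$. Extending $\xi$ and subtracting $d_A\xi$ gives an isomorphism
\begin{equation} \label{neck}
\ker L / d_A \Op \cong \{ a \in \ker L \mid a|_N = 0 \} / \{ d_A \xi \mid \xi|_N = 0 \}.
\end{equation}
The right side has one summand for each $Y_i$. Let $A'_i$ be the connection on $X_i$ induced by $A$. By regularity, an element of $\ker L$ supported in $Y_i$ equals $d_{A'_i} \xi$ on $X_i$, where $\xi$ has a constant value $c$ on $N \cup D_i$. So it is equivalent to $d_{A'_i} c$. This representative is unique because $\ker d_{A'_i}$ consists of constants. Hence the $i$-th summand is the tangent space to $G \cdot A'_i$.
\end{proof}

The dimension of $\ker K_{A,h_0}$ can jump along $M$. To remedy this, let $R$ be the orthogonal projection of $\Om^0 \oplus \Om^1$ onto the 8-dimensional space $\psi \cdot su(3) \subset \Om^0$, and let $\bK_{A,h}$ be the operator $(1-R)K_{A,h}$ on $\Op \oplus \Om^1$. If $A$ is $h$-perturbed flat and $d_A$ is injective on $\Op$, then
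\begin{equation} \label{kernel}
\ker \bK_{A,h} = \ker L_{A,h} \cap (d_A \Op)^\perp \cong \ker L_{A,h}/d_A\Op.
\end{equation}
Along $M$ this has constant dimension $\dim M$. Let $\mu(A)$ be the spectral flow of $\bK_{tA,th}$, with zero eigenvalues at the endpoints now counted as negative.

\begin{lem} \label{addit}
{\rm (i)} If $A$ is a regular $h$-perturbed flat connection and $\Ga_A \subset G$, then $\mu(A) = \SF(A)$.

{\rm (ii)} If $A \in M(A_1,A_2)$ and $h=h_0$, then $\mu(A) = \SF(A_1) + \SF(A_2)$.

\noindent
When $A$ is $\hh$-valued, both identities also hold for the $\hhp$ parts.
\end{lem}

\begin{proof}
(i) The operators $(1-sR)K(1-sR)$, $0 \le s \le 1$, join $K$ to $\bK \oplus 0$. At $A$, their nonzero eigenvalues are those of $L_{A,h}$ together with plus and minus the nonzero singular values of $d_A(1-sR)$. The kernel of this last map has dimension $\dim \Ga_A$ for $s<1$ and dimension $8$ for $s=1$. So the deformation sends $8 - \dim \Ga_A$ positive eigenvalues to zero at $A$, and likewise none at $\theta$. The change of endpoint convention compensates exactly, because $\dim \ker K_{\theta,0} - \dim \ker K_{A,h} = 8 - \dim \Ga_A$.

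(ii) Constant gauge transformations do not affect $\SF$, so we may take $A = A_1 \# A_2$. On $X_1 \sqcup X_2$, regard a form on the two copies of $N$ as one form on $N$ with values in $su(3) \oplus su(3)$. Let $J(x,y) = (-y,x)$, and let $\eta : N \to [0,1]$ equal $0$ on $S^2 \times [0,\frac12]$ and $1$ near $S^2 \times \{1\}$. In $\bK_{tA_1,th_1} \oplus \bK_{tA_2,th_2}$, replace the trivial connection on $N$ by the flat orthogonal connection
$$e^{-s\eta J} \circ d \circ e^{s\eta J} = d + s \, d\eta \, J, \qquad 0 \le s \le \pi/2,$$
and call the resulting operator $\bK^{s,t}$. Multiplication by $e^{\pi\eta J/2}$ on $N$, by $-1$ on $Y_2$ and by $1$ elsewhere switches the right-hand ends of the two necks. It identifies $\bK^{\pi/2,t}$ with the sum of $\bK_{tA,th_0}$ on $X$ and an operator on $S^3 = D_2 \cup N \cup D_1$ that is independent of $t$.

For $t=0$ and $t=1$, formulas (\ref{kernel}) and (\ref{neck}) apply to $\bK^{s,t}$ with the same proofs, and the right side of (\ref{neck}) does not involve $s$. Thus the kernel has constant dimension on these two sides of the $(s,t)$ rectangle, and they carry no spectral flow. Comparing the other two sides gives $\mu(A) = \mu(A_1) + \mu(A_2)$. Now apply (i).

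For $\hh$-valued $A$, all the operators used preserve the splitting $\hh \oplus \hhp$, and the arguments apply to each summand.
\end{proof}

\section{The Contribution of Each Component}

The next lemma transfers the count (\ref{su3}) to the manifolds $M$. We write $\ind_A \Phi$ for the Morse index of a $G$-invariant function $\Phi$ on $M$ at a critical point $A$. If $A$ is $\hh$-valued, then $\ind_A^\perp \Phi$ is the index on the $\hhp$-valued part of $T_AM$. A critical orbit is {\it nondegenerate} if its tangent space is the whole kernel of the Hessian.

\begin{lem} \label{reduce}
For $h$ near $h_0$ and each $M = M(A_1,A_2)$ there is a $G$-equivariant embedding $\iota_h : M \to \cA$, with $\iota_{h_0}$ the inclusion, such that the functions $\Phi_h = (\CS + h) \circ \iota_h$ have the following properties.
\begin{enumerate}
\item[(i)] The maps $\iota_h$ give a bijection, preserving stabilizers, from the critical $G$-orbits of $\Phi_h$ on all the $M$ to $\MM_h(X)$.
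\item[(ii)] If $h$ is regular, then these orbits are nondegenerate, and at a critical point $A$,
$$\SF(\iota_h A) = \SF(A_1) + \SF(A_2) + \ind_A \Phi_h.$$
For $\hh$-valued $A$ the same holds with $\SF_\hhp$ and $\ind^\perp$.
\item[(iii)] In $C^2(M)$, the function $\Phi_h$ depends continuously on $h$, and $\Phi_{h_0 - tf} = \mathrm{const} - t f|_M + O(t^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The spaces $\nu_A = (\ker L_{A,h_0})^\perp$ form a bundle $\nu$ over $M$, and by Lemma \ref{glue}(ii),
\begin{equation} \label{split}
\Om^1 = d_A \Op \oplus T_A M \oplus \nu_A.
\end{equation}
So the map $\GG \times_G \nu \to \cA$ given by $(g,A,a) \mapsto g \cdot (A+a)$ has invertible derivative along the zero section, where it is injective by Lemma \ref{glue}(i). Since $M$ is compact and $\GG$ acts properly, it maps a thin tube diffeomorphically onto an open set. We take these open sets disjoint. For $h$ near $h_0$ they contain all zeros of $\zeta_h$, by Proposition \ref{facts}(i).

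The operator $L_{A,h_0}$ is an isomorphism from $\nu_A$ to its $L^2$ closure. By the implicit function theorem there is a unique small $a \in \nu_A$ with $\zeta_h(A+a) \perp \nu_A$. Set $\iota_h(A) = A + a$. This is equivariant by uniqueness, is $C^2$ in $(A,h)$, and is smooth in $(A,t)$ for $h = h_0 - tf$. Since $M$ is critical for $\CS + h_0$, we obtain (iii).

Write $B = \iota_h(A)$ and $T = d\iota_h(T_AM)$. For $h$ near $h_0$, the splitting (\ref{split}) persists as $\Om^1 = d_B\Op \oplus T \oplus \nu_A$. The form $\zeta_h(B)$ is orthogonal to the first summand by gauge invariance and to the third by construction. So it vanishes exactly when $A$ is critical for $\Phi_h$, which proves (i).

Now let $A$ be critical. Differentiating the condition that defines $\iota_h$ gives $L_{B,h}T \perp \nu_A$. Put $\bK = \bK_{B,h}$, and let $U \cong T$ be the projection of $T$ to $(d_B\Op)^\perp$. On $U$ we have $\bK = L_{B,h}$, so the quadratic form $\langle \bK u,u \rangle$ on $U$ is $-4\pi^2 \hess_A \Phi_h$. Moreover $\bK U$ lies in the space $V$ of 1-forms orthogonal to $d_B\Op \oplus \nu_A$.

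By constancy of the kernel dimension, there is $\la>0$ such that all nonzero eigenvalues of $\bK_{A,h_0}$, for $A \in M$, have modulus at least $2\la$. Let $E = E_+ \oplus E_0 \oplus E_-$ be the sum of the eigenspaces of $\bK$ with eigenvalue in $(-\la,\la)$, split according to sign. As $h \to h_0$, both $E$ and $V$ tend to $\ker \bK_{A,h_0}$, uniformly in $A$. Hence $\dim E = \dim U$, and if we write $u \in U$ as $e + w$ with $e \in E$ and $w \perp E$, then $\|\bK w\| \le \|\bK e\|$. In particular $e \in E_0$ forces $w=0$, so $u \mapsto e$ is an isomorphism and $E_0 \subset U$. If $e$ is a nonzero element of $E_+$ or $E_-$, then
$$|\langle \bK w,w \rangle| \le \la^{-1} \|\bK w\|^2 \le \la^{-1} \|\bK e\|^2 < |\langle \bK e,e \rangle|,$$
so $\langle \bK u,u \rangle$ has the sign of $\langle \bK e,e \rangle$. Therefore $\hess_A \Phi_h$ has nullity $\dim E_0$ and index $\dim E_+ = \mu(B) - \mu(A)$.

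If $B$ is regular, then (\ref{kernel}) gives $\dim E_0 = 8 - \dim\Ga_B$, the dimension of the orbit of $A$. Lemma \ref{addit} now yields (ii). For $\hh$-valued $A$ the whole construction commutes with $\Ga$, and so restricts to $\hhp$-valued forms.
\end{proof}

Suppose now that $A_1$ and $A_2$ are both reducible, so that $M = G/\Ga \times G/\Ga$. Give this manifold its standard homogeneous metric. The gluing parameter $\si = g_1^{-1}g_2$ identifies $M/G$ with $\Ga \backslash G/\Ga$, and
$$q = |\si_{33}|^2$$
is a $G$-invariant function on $M$.

\begin{lem} \label{pert}
Let $\delta > 0$. If $h_1$ and $h_2$ are small enough, then for each pair of reducibles there are constants $b$ and $c>0$ with $\| c^{-1}(f|_M - b) - q \|_{C^2} < \delta$.
\end{lem}

\begin{proof}
First let $A_1$ and $A_2$ be normalized flat reducibles. Since $\pi_1X_i$ is perfect, the holonomy $\varrho_i$ of $A_i$ lies in $SU(2) \times 1$. In $SU(2)$ we have $g + g^{-1} = (\tr g) I$, and $\tr g < 2$ unless $g = I$. As $S_i$ is symmetric and $\varrho_i$ is nontrivial,
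$$\sum_{\al \in S_i} \varrho_i(\al) = b_i I + c_i P, \qquad P = \diag(0,0,1), \quad c_i > 0.$$
Consequently
$$f|_M = \tr \bigl( (b_1 I + c_1 P) \, \si \, (b_2 I + c_2 P) \, \si^{-1} \bigr) = \mathrm{const} + c_1c_2 \, q.$$

In general, $f|_M \in C^2(G/\Ga \times G/\Ga)$ depends continuously on $A_1$ and $A_2$. By Proposition \ref{facts}(i), as $h_i \to 0$ any sequence of reducible perturbed flat orbits has normalized representatives subconverging to a flat reducible. Changing representatives only translates $g_i$ on the right by an element of $S(U(2) \times U(1))$, which preserves $q$ and the metric. The lemma follows.
\end{proof}

\begin{lem} \label{count}
There is $\delta>0$ with the following property. Let $\Phi$ be a $G$-invariant function on $G/\Ga \times G/\Ga$ with nondegenerate critical orbits and $\|\Phi + q\|_{C^2} < \delta$. Then $\ind^\perp \Phi = 0$ at each reducible critical orbit, and the sums over critical orbits satisfy
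$$\sum_{\text{\rm reducible}} (-1)^{\ind \Phi} = 0, \qquad \sum_{\text{\rm irreducible}} (-1)^{\ind \Phi} = 4.$$
\end{lem}

\begin{proof}
The stabilizer $\Ga \cap \si\Ga\si^{-1}$ is $\Ga$ if $q=1$ and $\ZZ_3$ otherwise. So the reducible locus is $M^r = q^{-1}(1)$, and
$$M^r/G = S(U(2) \times U(1))/\Ga \cong SO(3).$$
Lifted to $G \times G$, the function $q$ is the pullback of $|z_3|^2$ under the submersion $(g_1,g_2) \mapsto \si e_3 \in S^5$. Hence its only critical manifolds are $M^r$ and $q^{-1}(0)$, and both are nondegenerate.

A matrix $\si \in G$ with $\si_{33} = 0$ is determined by the unit vectors $\si e_3$ and $\si^{-1}e_3$ of $\CC^2 \times 0$, and these can be prescribed freely. The element of $\Ga \times \Ga$ with parameters $(u,v)$ multiplies them by $uv^2$ and $u^2v$, which are arbitrary unit scalars. Thus
$$q^{-1}(0)/G \cong \CP^1 \times \CP^1.$$

We have $M^r = G \cdot M^\Ga$, where $M^\Ga$ is the fixed set of $\Ga$. So at a point of $M^\Ga$, the $\hhp$-valued tangent vectors are spanned by the normal space to $M^r$ and vectors tangent to the orbit. By $\Ga$-invariance, $d\Phi$ vanishes on the normal space. For small $\delta$, the Hessian of $\Phi$ is positive definite on it. Hence $\ind^\perp \Phi = 0$, and the reducible critical orbits are the critical points of a Morse function on $SO(3)$, with the same indices. The first sum is therefore $\chi(SO(3)) = 0$.

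Let $r$ be the distance to $M^r$. The components of $dq$ normal and tangent to $M^r$ are $O(r)$ and $O(r^2)$, while those of $d(\Phi+q)$ are $O(\delta r)$ and $O(\delta)$. Thus
$$\langle d\Phi, dq \rangle = -|dq|^2 + O(\delta r^2).$$
On $\{\frac12 \le q < 1\}$ the ratio $|dq|/r$ is bounded away from zero, so this is negative for small $\delta$. The irreducible critical orbits therefore lie in the compact 6-manifold $W = \{q \le \frac12\}/G$, and $-\grad \Phi$ points outward along $\partial W$. By the Poincar\'e--Hopf theorem the second sum is $\chi(W)$. Since $W$ deformation retracts to $q^{-1}(0)/G$, this equals $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connect}]
Take $\delta$ from Lemma \ref{count}, and take $h_1$ and $h_2$ as small as Lemma \ref{pert} requires. Then choose a small $t>0$ and a regular $h$ very close to $h_0 - tf$. By Lemma \ref{reduce}(iii), for every pair of reducibles, $\Phi_h$ satisfies the hypothesis of Lemma \ref{count} after adding a constant and rescaling by a positive factor.

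The critical values of $\CS$ form a discrete set, and for small perturbations the term $\CS(\widehat{A})$ in (\ref{su3}) is the critical value nearest to $\CS(A)$. As $\CS$ is additive on glued connections, this term equals $\CS(\widehat{A}_1) + \CS(\widehat{A}_2)$ for every reducible arising from $M(A_1,A_2)$, where $\widehat{\theta} = \theta$.

We use Lemma \ref{reduce} to evaluate (\ref{su3}) on each $M = M(A_1,A_2)$ other than $\{\theta\}$. Put $\varepsilon = (-1)^{\SF(A_1) + \SF(A_2)}$.

If one $A_i$ is trivial, then $M$ is a single orbit, of index zero. It contributes exactly what the other connection contributes to the invariant of its own summand. These $M$ give $\la_{SU(3)}(X_1) + \la_{SU(3)}(X_2)$ in total.

If neither is trivial and at least one is irreducible, then all of $M$ is irreducible, and $\Phi_h$ descends to a Morse function on $M/G$. This is the Lie group $G/\ZZ_3$ or the closed 7-manifold $G/\Ga$, so the contribution is $\varepsilon \chi(M/G) = 0$.

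If both are reducible, then Lemma \ref{count} applies. Since $\ind^\perp \Phi_h = 0$, the factor $\SF_\hhp(A) - 4\CS(\widehat{A}) + 2$ is the same at all the reducible critical orbits, so their terms cancel. The irreducible ones contribute $4\varepsilon$. By (\ref{su2}), the sum of $4\varepsilon$ over all pairs of reducibles is $4 \, \la_{SU(2)}(X_1) \, \la_{SU(2)}(X_2)$.
\end{proof}

\end{document}
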